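\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Depth}{\operatorname{depth}}

\begin{document}

\title[Graph Connectivity and Localization]{Graph Connectivity and
Localizations of Binomial Edge Ideals}
\author{Claude}
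\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 05C40, 05E40}
\keywords{Binomial edge ideals, toughness, vertex-connectivity, depth,
localization}

\begin{abstract}
We give an elementary proof of two theorems of Banerjee and
N\'u\~nez-Betancourt on the binomial edge ideal $\cJ_G$ of a connected,
non-complete graph $G$ with $n$ vertices. The first says that $G$ has toughness
$\frac12$ when $R/\cJ_G$ is Cohen-Macaulay, or merely $S_2$. The second says
that $\Depth(R/\cJ_G)\leq n-\kappa(G)+2$, where $\kappa(G)$ is the
vertex-connectivity. Both follow from one change of variables, valid over every
field. The proof needs neither local cohomology nor the primary decomposition
of $\cJ_G$.
\end{abstract}

\maketitle

\section{Introduction}

The edges of a graph $G$ on $[n]=\{1,\ldots,n\}$ select a set of $2$-minors of
a generic $2\times n$ matrix. These minors generate the binomial edge ideal
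$\cJ_G\subseteq R=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, whose study began with
Herzog, Hibi, Hreinsd\'ottir, Kahle, and Rauh \cite{HHHKR} and with Ohtani
\cite{Oht}. A recurring question is how the depth of $R/\cJ_G$ reflects the
ways in which $G$ can be disconnected. Banerjee and N\'u\~nez-Betancourt
\cite{BN} gave two answers, which are the main theorems of their paper. The
first involves Chv\'atal's toughness $\tau(G)$, and the second involves the
vertex-connectivity $\kappa(G)$. In both, $K$ is an arbitrary field.

\begin{theoremx}[{\cite{BN}; see Theorem \ref{Thm Tough}}]\label{Main}
Suppose that $G$ is connected and not complete. If $R/\cJ_G$ satisfies Serre's
condition $S_2$, for instance if it is Cohen-Macaulay, then $\tau(G)=\frac12$.
\end{theoremx}

\begin{theoremx}[{\cite{BN}; see Theorem \ref{Thm Depth}}]\label{Main Depth}
Suppose that $G$ is connected and not complete. Then
$$\pd(R/\cJ_G)\geq n+\kappa(G)-2\quad\text{and}\quad
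\Depth(R/\cJ_G)\leq n-\kappa(G)+2.$$
\end{theoremx}

The original proofs start from the decomposition of $\cJ_G$ as an intersection
of primes \cite[Theorem 3.2]{HHHKR}. For Theorem \ref{Main}, this is combined
with the equidimensionality of graded $S_2$ rings and with a theorem of Hochster
and Huneke on the indecomposability of top local cohomology \cite{HH}. For
Theorem \ref{Main Depth}, it is combined with a connectedness bound for
cohomological dimension, the Peskine-Szpiro vanishing theorem in characteristic
$p$ \cite{PS}, and reduction modulo $p$. The extension of Theorem
\ref{Main Depth} to generalized binomial edge ideals \cite{AMS} also passes
through positive characteristic.

Later work sharpened Theorem \ref{Main}. Bolognini, Macchia, and Strazzanti
\cite[Theorem 3.5]{BMS22} showed that Cohen-Macaulayness forces a combinatorial
condition called accessibility, using \`Alvarez Montaner's description of the
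local cohomology of $R/\cJ_G$ \cite{AM}. Lerda, Mascia, Rinaldo, and Romeo
\cite{LMRR} reached the same conclusion from $S_2$, using the work of Conca and
Varbaro on square-free Gr\"obner degenerations \cite{CV}. Very recently,
accessibility was shown to be equivalent to Cohen-Macaulayness \cite{BMS26}.

In this note we deduce both theorems from a single computation with the
generators of $\cJ_G$ (see Proposition \ref{Prop Local}). Given a cut set $S$,
we invert the $x_i$ with $i\notin S$, and we take one ratio $y_i/x_i$ from each
component of $G\setminus S$ as a new variable. At a suitable prime, $R/\cJ_G$
then becomes the local ring of two linear spaces that meet at a point. This ring
has depth one. Theorem \ref{Main Depth} follows by computing the height of the
prime, and Theorem \ref{Main} follows because $S_2$ forces both linear spaces to
be lines.

The argument uses no earlier result on binomial edge ideals, not even that they
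are radical, and no connectedness or equidimensionality theorem. Theorem
\ref{Main} comes directly from the definition of $S_2$, and Theorem
\ref{Main Depth} needs the Auslander-Buchsbaum formula in addition. As
by-products, $\kappa(G)$ may be replaced by the size of any inclusion-minimal
separator (see Theorem \ref{Thm Depth}), and the accessibility theorem of
\cite{BMS22,LMRR} takes a few more lines (see Corollary \ref{Cor Access}).

The principle that components with a small intersection force low depth is due
to Hartshorne \cite{Har}, and it also underlies \cite{BN,BMS22,LMRR}. Our
contribution is to write down the relevant local ring, where the principle can
be checked by hand. Remark \ref{Rem Credit} gives a closer comparison.

\section{Background}

This section fixes notation. From now on, $G$ is a connected simple graph on
$[n]$.

\subsection{Graph terminology}

For $S\subseteq[n]$, we write $G\setminus S$ for the subgraph induced on
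$[n]\setminus S$, and $c(S)$ for its number of components. Thus
$c(\varnothing)=1$. We call $S$ a \emph{separator} if $c(S)\geq 2$, and a
\emph{minimal separator} if, in addition, no proper subset of $S$ is a
separator. Separators exist exactly when $G$ is not complete.

\begin{definition}
If $G$ is not complete, its \emph{vertex-connectivity} and its \emph{toughness}
\cite{Chv} are
$$\kappa(G)=\min\{|S| : c(S)\geq 2\}\quad\text{and}\quad
\tau(G)=\min\left\{\frac{|S|}{c(S)} : c(S)\geq 2\right\}.$$
\end{definition}

For $v\in S$, let $N_S(v)$ be the set of components of $G\setminus S$ that
contain a neighbor of $v$. When $v$ is put back, it forms one component together
with the members of $N_S(v)$, and the other components do not change. Hence,
\begin{equation}\label{Eq Count}
c(S\setminus\{v\})=c(S)-|N_S(v)|+1.
\end{equation}

\begin{definition}
A set $S\subseteq [n]$ is a \emph{cut set} if $|N_S(v)|\geq 2$ for every
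$v\in S$. By \eqref{Eq Count}, this is the usual condition that
$c(S\setminus\{v\})<c(S)$ for every $v\in S$.
\end{definition}

\begin{remark}\label{Rem Minimal}
Let $S$ be a minimal separator. For each $v\in S$ we have
$c(S\setminus\{v\})=1$, so $N_S(v)$ consists of all the components of
$G\setminus S$ by \eqref{Eq Count}. In particular, $S$ is a nonempty cut set.
\end{remark}

\subsection{Binomial edge ideals and depth}

Let $K$ be a field and $R=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$.

\begin{definition}
The \emph{binomial edge ideal} $\cJ_G\subseteq R$ is generated by the binomials
$f_{ij}=x_iy_j-x_jy_i$, where $\{i,j\}$ runs over the edges of $G$.
\end{definition}

A Noetherian ring $T$ is $S_2$ if $\Depth T_\fp\geq\min\{2,\dim T_\fp\}$ for all
primes $\fp$. Every Cohen-Macaulay ring is $S_2$.

We use the Auslander-Buchsbaum formula \cite[Theorem 1.3.3]{BH} in the following
form: if $M\neq 0$ is a finitely generated module over a regular local ring $T$,
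then $\pd_T M+\Depth M=\dim T$. The same holds for graded modules over $R$, with
depth taken at the homogeneous maximal ideal.

We end with a standard example, whose proof we include.

\begin{lemma}\label{Lemma Model}
Let $L$ be a field and $k,r\geq 1$. Let $A$ be the localization of
$$L[x_1,\ldots,x_k,u_1,\ldots,u_r]/(x_iu_j : i\in[k],\ j\in[r])$$
at the ideal generated by the variables. Then $\Depth A=1$ and
$\dim A=\max\{k,r\}$.
\end{lemma}

\begin{proof}
The ideal of relations is $(x_1,\ldots,x_k)\cap(u_1,\ldots,u_r)$, which gives
the dimension. The element $g=x_1+u_1$ lies in neither of these primes, so it is
a nonzerodivisor on $A$. The class of $x_1$ in $A/gA$ is nonzero, because the
relations are quadratic and $x_1$ is not a scalar multiple of $g$. Every
variable kills this class, since $u_jx_1=0$ and $x_ix_1=x_ig$ in $A$. Hence,
$\Depth A/gA=0$ and $\Depth A=1$.
\end{proof}

\section{Graph connectivity and local rings of binomial edge ideals}

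We first find the ring of Lemma \ref{Lemma Model} among the localizations of
$R/\cJ_G$. We then deduce Theorems \ref{Main} and \ref{Main Depth}.

\subsection{Cut sets and localization}

\begin{proposition}\label{Prop Local}
Let $S$ be a nonempty cut set of $G$. Choose $v\in S$ with $m=|N_S(v)|$ as small
as possible, and set $W=\{w\in S: N_S(w)=N_S(v)\}$. Then $R$ has a prime ideal
$\fp\supseteq\cJ_G$ of height $n+|S|-c(S)+m-1$ such that
$$\Depth (R/\cJ_G)_\fp=1\quad\text{and}\quad
\dim (R/\cJ_G)_\fp=\max\{|W|,m-1\}.$$
\end{proposition}

\begin{proof}
Let $G_1,\ldots,G_c$ be the components of $G\setminus S$. We identify each with
its index, and we order them so that $N_S(v)=[m]$. After relabeling the
vertices, we may assume that the vertex $b$ lies in $G_b$ for each $b\in[c]$.
For $i\notin S$, let $a(i)$ be the index of the component that contains $i$. For
$w\in S$, let $a(w)=\min N_S(w)$.

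In $R'=R[x_i^{-1}: i\notin S]$, set
$$t_b=y_b/x_b\quad (b\in[c])\qquad\text{and}\qquad
z_i=y_i-t_{a(i)}x_i\quad (i\in[n]).$$
Then $z_1=\cdots=z_c=0$. The substitution is inverted by $y_i=z_i+t_{a(i)}x_i$,
so $R'$ is a polynomial ring over $K[x_i^{\pm1}: i\notin S]$ in the variables
$t_1,\ldots,t_c$, $z_{c+1},\ldots,z_n$, and $x_w$ for $w\in S$. In these
variables,
\begin{equation}\label{Eq Edge}
f_{ij}=x_iz_j-x_jz_i+x_ix_j\,(t_{a(j)}-t_{a(i)}).
\end{equation}
Put $Z=(z_{c+1},\ldots,z_n)$ and $u_b=t_b-t_1$. The ideal
$$\fq=Z+(x_w: w\in S)+(u_2,\ldots,u_m)\subseteq R'$$
is generated by part of a system of variables, so it is a prime of height
$(n-c)+|S|+(m-1)$. We take $\fp=\fq\cap R$, so that $R_\fp=R'_\fq$.

We first check that $Z\subseteq\cJ_GR'$. If $\{i,j\}$ is an edge with
$i\notin S$ and $a(i)=a(j)$, then $z_j=x_i^{-1}(f_{ij}+x_jz_i)$ by
\eqref{Eq Edge}. Thus $z_i\in\cJ_GR'$ implies $z_j\in\cJ_GR'$. Any vertex $j$
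can be reached from the vertex $a(j)$ by a path that lies in $G_{a(j)}$, except
possibly for its endpoint $j$. As $z_{a(j)}=0$, we get $z_j\in\cJ_GR'$.

Modulo $Z$, an edge $\{i,j\}$ contributes the generator
$x_ix_j(t_{a(j)}-t_{a(i)})$. This is zero if $i,j\notin S$. The remaining edges
are of three kinds.
\begin{enumerate}
\item The edges from a vertex $w\in W$ to $G\setminus S$. Here $a(w)=1$ and
$N_S(w)=[m]$, so their nonzero contributions are $x_wu_2,\ldots,x_wu_m$, up to
units.
\item The edges inside $W$. These contribute zero, because $a(w)=1$ for all
$w\in W$.
\item The edges at a vertex $w\in S\setminus W$. These contribute multiples of
$x_w$. Let $b=\max N_S(w)$. Since $|N_S(w)|\geq m\geq 2$ and $N_S(w)\neq[m]$, we
have $b>m$ and $b\neq a(w)$. Then $t_b-t_{a(w)}\notin\fq$, so an edge from $w$
to $G_b$ contributes $x_w$ times a unit of $R_\fp$.
\end{enumerate}
Therefore,
$$\cJ_GR_\fp=\big(Z+(x_w: w\in S\setminus W)
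+(x_wu_b: w\in W,\ 2\leq b\leq m)\big)R_\fp.$$
Hence, $\cJ_G\subseteq\fp$, and $(R/\cJ_G)_\fp$ is the ring of Lemma
\ref{Lemma Model} with $k=|W|$, $r=m-1$, and
$L=K(x_i: i\notin S)(t_1,t_{m+1},\ldots,t_c)$.
\end{proof}

\begin{remark}\label{Rem Credit}
In the notation of \cite{HHHKR}, the prime $\fp$ is
$P_S(G)+P_{S\setminus\{v\}}(G)$, although we do not use this. For a minimal
separator it equals $P_S(G)+P_\varnothing(G)$, the sum whose dimension is
estimated in \cite{BN}. A minimal sum $P_S(G)+P_T(G)$ with $T\subsetneq S$ is
used in the proof of \cite[Theorem 3.5]{BMS22} to produce a disconnected
interval in a poset. A disconnected link in the Stanley-Reisner complex of an
initial ideal plays the same role in \cite{LMRR}. The two linear spaces above
are the counterpart of these disconnected objects. The device of propagating
relations along paths on which the variables do not vanish goes back to the
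determination of the minimal primes in \cite{HHHKR}.
\end{remark}

\subsection{Graph toughness and Serre's condition}

We can now prove Theorem \ref{Main}.

\begin{theorem}\label{Thm Tough}
If $G$ is connected and not complete, and $R/\cJ_G$ is $S_2$, then $\kappa(G)=1$
and $\tau(G)=\frac12$.
\end{theorem}

\begin{proof}
A localization of an $S_2$ ring that has depth one also has dimension one. So,
for every nonempty cut set $S$, Proposition \ref{Prop Local} gives
\begin{equation}\label{Eq S2}
m=2\quad\text{and}\quad W=\{v\}.
\end{equation}
If $S$ is a minimal separator, then $W=S$ by Remark \ref{Rem Minimal}, and so
$|S|=1$. Hence, $\kappa(G)=1$ and $\tau(G)\leq\frac12$.

For the other inequality, note that every nonempty $S\subseteq[n]$ has a vertex
$v$ with $|N_S(v)|\leq 2$. This holds by \eqref{Eq S2} if $S$ is a cut set, and
by definition if it is not. Then $c(S)\leq c(S\setminus\{v\})+1$ by
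\eqref{Eq Count}. By induction from $c(\varnothing)=1$, we obtain
$c(S)\leq|S|+1\leq 2|S|$ for all $S\neq\varnothing$. Hence,
$\tau(G)\geq\frac12$.
\end{proof}

The equalities \eqref{Eq S2} also show that $G$ is accessible in the sense of
\cite{BMS22}, which means that it has the two properties below.

\begin{corollary}[{\cite[Theorem 3.5]{BMS22} \& \cite{LMRR}}]\label{Cor Access}
Suppose that $G$ is connected and $R/\cJ_G$ is $S_2$. Then every nonempty cut
set $S$ has a vertex $v$ such that $S\setminus\{v\}$ is a cut set, and every cut
set $S$ satisfies $c(S)=|S|+1$.
\end{corollary}

\begin{proof}
Let $S$ be a nonempty cut set, and take $v$ as in Proposition \ref{Prop Local}.
By \eqref{Eq S2}, putting $v$ back merges exactly two components, and each
$w\in S\setminus\{v\}$ has neighbors in some pair of components other than this
pair. So $S\setminus\{v\}$ is a cut set, and $c(S)=c(S\setminus\{v\})+1$. The
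second claim follows by induction.
\end{proof}

\subsection{Vertex-connectivity and depth}

A separator with $\kappa(G)$ elements is minimal. Hence, Theorem
\ref{Main Depth} is a special case of the next statement.

\begin{theorem}\label{Thm Depth}
If $S$ is a minimal separator of the connected graph $G$, then
$$\pd(R/\cJ_G)\geq n+|S|-2\quad\text{and}\quad\Depth(R/\cJ_G)\leq n-|S|+2.$$
\end{theorem}

\begin{proof}
By Remark \ref{Rem Minimal}, Proposition \ref{Prop Local} applies with $m=c(S)$.
It gives a prime $\fp$ of height $n+|S|-1$ at which $R/\cJ_G$ has depth one.
Free resolutions localize, so the Auslander-Buchsbaum formula over $R_\fp$
yields
$$\pd_R(R/\cJ_G)\geq\pd_{R_\fp}(R/\cJ_G)_\fp=\Ht\fp-1=n+|S|-2.$$
The same formula over $R$ gives
$\Depth(R/\cJ_G)=2n-\pd_R(R/\cJ_G)\leq n-|S|+2$.
\end{proof}

The freedom to choose $S$ can improve the bound by an arbitrary amount.

\begin{example}
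Let $G$ be the complete bipartite graph with parts of sizes $2\leq p\leq q$.
Then $\kappa(G)=p$, and Theorem \ref{Main Depth} gives
$\Depth(R/\cJ_G)\leq q+2$. The larger part is also a minimal separator, so
Theorem \ref{Thm Depth} gives $\Depth(R/\cJ_G)\leq p+2$. This is the exact
value, as computed by Schenzel and Zafar \cite{SZ}.
\end{example}

\end{document}
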